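\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bw}{\bigwedge}
\newcommand{\oo}{\otimes}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\gb}[2]{\langle #1,#2\rangle}
\newcommand{\RG}{R\Gamma}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\modG}{\operatorname{mod}_G(\D)}
\newcommand{\defi}[1]{{\upshape\sffamily #1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main*}{Main Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[Local cohomology of equivariant $\D$-modules]{Local cohomology of equivariant $\D$-modules with support in symmetric minors and Pfaffians}
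\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z$ be a rank variety in a space of symmetric, skew-symmetric or general complex matrices. We determine the local cohomology modules $H^j_Z(M)$ up to isomorphism of $\D$-modules, for every $\GL$-equivariant holonomic $\D$-module $M$. For $j\geq 1$ they are direct sums of simple modules and of quotients of localizations at the determinant, with multiplicities given by Gauss polynomials. For symmetric matrices the module structure is new already when $M$ is the coordinate ring, whose local cohomology was known up to extensions. As consequences we obtain all iterated local cohomology modules, and the Lyubeznik numbers of symmetric determinantal rings.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ be the space of $n\times n$ symmetric or skew-symmetric complex matrices, acted on by $G=\GL_n(\C)$. We write $S$ for its coordinate ring, $\D$ for its Weyl algebra, $f\in S$ for the determinant, and $Z_e\subseteq X$ for the variety of matrices of corank at least $e$. Raicu and Weyman \cite{RW16} found the composition factors of the $\D$-modules $H^j_{Z_e}(S)$. Our aim is to find the modules themselves, and to do so with $S$ replaced by any object $M$ of the category $\modG$ of equivariant holonomic $\D$-modules.

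We index the simple objects of $\modG$ by corank.
\begin{itemize}
\item Let $X$ be symmetric. For $0\leq c<n$ there are two simple modules $A_c,B_c$ with support $Z_c$. The one attached to the trivial local system is $A_c$ for $c$ odd and $B_c$ for $c$ even, and we call it \defi{special}. We write $A_n=B_n=E$ for the simple module supported at $0$, and we give $S=B_0$ the second name $A_{-1}$.
\item Let $X$ be skew-symmetric. For $0\leq c\leq n$ with $c\equiv n\pmod 2$ there is one simple module with support $Z_c$. We call it $A_c$ if $n$ is even and $B_c$ if $n$ is odd. None of these is called special.
\end{itemize}
For symmetric matrices, $S_f$ and $S_f\cdot f^{-1/2}$ are uniserial. Their composition factors, starting from the socle, are $A_{-1},A_1,A_3,\dots$ and $A_0,A_2,A_4,\dots$ respectively. For skew-symmetric matrices of even size, $S_f$ is uniserial with factors $A_0,A_2,\dots$. We let $Q_c$ be the quotient with socle $A_c$ of the appropriate one of these modules. Modules with index larger than $n$ are zero.

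With $[-]$ denoting the class in the Grothendieck group, put
\[H_e(M)=\sum_{j\geq 0}[H^j_{Z_e}(M)]\cdot q^j,\qquad \gamma_c=\binom{c+1}{2}.\]
For $a,k\geq0$ let $\gb{a}{k}_t=\binom{a+k}{k}_t$ be the Gauss polynomial. We set $\gb{a}{0}_t=1$ for every $a$, and $\gb{a}{k}_t=0$ if $k<0$ or if $a<0<k$. An omitted subscript means $t=q^4$. The letter $L$ stands for $A$ or $B$, and to the symbol $L_c$ we attach
\begin{equation}\label{eq:adelta}
(a,\delta)=(\lceil c/2\rceil,0)\ \text{ if }L=A,\qquad (a,\delta)=(\lfloor c/2\rfloor,1)\ \text{ if }L=B.
\end{equation}

\begin{main*}
Let $1\leq e\leq n$. For every $M\in\modG$ and every $j\geq1$, the module $H^j_{Z_e}(M)$ is a direct sum of modules $Q_m$ and $B_m$ with $m\geq e$. In particular it is determined by its class. For $c<e$ put $l=\lceil (e-c)/2\rceil$ and
\begin{align*}
\Phi_b&=\sum_{k\geq0}[L_{c+2l+2k}]\cdot q^{2l^2-l+2\delta(l+k)}\cdot\gb{b}{l+k}\gb{l-1}{k},\\
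\Psi_b&=\sum_{k\geq0}[Q_{c+2l+2k}]\cdot q^{2l^2+3l+4k}\cdot\gb{b-1}{l+k}\gb{l-1}{k}.
\end{align*}
Then the following hold, where $L=A$ in the formulas for $Q_c$.
\begin{itemize}
\item If $e-c$ is even, or if $L_c$ is not special, then
\begin{equation}\label{eq:main1}
H_e(L_c)=\Phi_a,\qquad H_e(Q_c)=\Psi_a.
\end{equation}
\item If $e-c$ is odd and $L_c$ is special, then
\begin{equation}\label{eq:main2}
\begin{aligned}
H_e(L_c)&=\Phi_{a-1}+q^{-\gamma_c}\gb{a}{l-1}_{q^{-4}}\cdot H_e(S),\\
H_e(Q_c)&=\Psi_{a-1}+q^{-\gamma_c}\gb{a-1}{l-1}_{q^{-4}}\cdot H_e(S).
\end{aligned}
\end{equation}
\item If $L_c$ is viewed as a pure Hodge module of weight $w$, then every composition factor of $H^j_{Z_e}(L_c)$ with support $Z_m$ has weight $w+j+\lfloor (m-e)/2\rfloor$.
\end{itemize}
\end{main*}

The term $H_e(S)$ in (\ref{eq:main2}) is given by (\ref{eq:main1}), applied to $B_0$ for $e$ even and to $A_{-1}$ for $e$ odd. The classes for arbitrary $M$ are given in Theorem~\ref{thm:arbitrary} below. Taking $M=S$ we get the following refinement of \cite{RW16}. Recall that the \defi{Lyubeznik numbers} \cite{Lyu} of $Z_e$ at the origin are defined by $H^i_{\{0\}}H^{\dim X-j}_{Z_e}(S)=E^{\oplus\lambda_{i,j}}$.

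\begin{theorem}\label{thm:lyub}
Let $X$ be symmetric, let $0\leq p<n$ and $e=n-p$, so that $Z_e$ consists of the matrices of rank at most $p$ and has dimension $d=\gamma_n-\gamma_e$. Let $\eta=0$ for $p$ even and $\eta=n$ for $p$ odd.
\begin{itemize}
\item If $e=2l$, then $H^j_{Z_e}(S)$ is the direct sum of the modules $B_{e+2k}$, with multiplicity the coefficient of $q^j$ in $q^{\gamma_e+2k}\gb{l-1}{k}$. Moreover
\[\sum_{i,j}\lambda_{i,j}\,q^iw^j=\sum_{k+r=\lfloor p/2\rfloor}q^{\eta+2r^2+r}\gb{l+k}{r}_{q^4}\cdot w^{d-2k}\gb{l-1}{k}_{w^{-4}}.\]
\item If $e=2l-1$, then $H^j_{Z_e}(S)$ is the direct sum of the modules $Q_{e+2k}$, with multiplicity the coefficient of $q^j$ in $q^{\gamma_e+4k}\gb{l-2}{k}$. Moreover
\[\sum_{i,j}\lambda_{i,j}\,q^iw^j=\sum_{k+r=\lfloor p/2\rfloor}q^{\eta+2r^2+3r}\gb{l+k-1}{r}_{q^4}\cdot w^{d-4k}\gb{l-2}{k}_{w^{-4}}.\]
\end{itemize}
\end{theorem}

For example, if $n=7$ and $p=4$ then the non-zero local cohomology modules are $Q_3,Q_5,Q_7$, in degrees $6,10,14$. The Lyubeznik numbers are the coefficients of
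\[w^{14}+(q^5+q^9+q^{13})w^{18}+(q^{14}+q^{18}+q^{22})w^{22}.\]

The next statement also covers general $n\times n$ matrices, with $G=\GL_n\times\GL_n$. There $S_f$ is again uniserial, with one factor for each orbit. In all three settings, a \defi{chain} is the sequence $A^{(0)},\dots,A^{(\nu)}$ of composition factors of one of the uniserial modules $S_f\cdot f^{-\theta}$ above, where $\theta\in\{0,1/2\}$. We let $Q^{(a)}$ be the quotient with socle $A^{(a)}$, and $Q^{(a)}=0$ for $a>\nu$. Every equivariant module is a direct sum of simple modules lying in no chain and of modules whose composition factors lie in a single chain (Theorem~\ref{thm:LW}). For $0\leq a\leq\nu$, let $M_a\subseteq M$ be the subspace on which $G$ acts by the same character as on $f^{-a-\theta}$. Multiplication by $f$ gives linear maps $M_a\to M_{a-1}$.

\begin{theorem}\label{thm:arbitrary}
Let $X$ be a space of symmetric, skew-symmetric or general square matrices, and let $M\in\modG$ have all its composition factors in one chain. Let $Z=Z_e$ with $1\leq e\leq n$. Let $b$ be the least index such that $A^{(b)}$ is supported in $Z$, with $b=\nu+1$ if there is none. Denote by $\kappa_a$ and $\kappa'_a$ the dimensions of the kernel and cokernel of $f:M_a\to M_{a-1}$. Denote by $\rho_k$ the rank of $f^k:M_{b-1+k}\to M_{b-1}$, taken to be $0$ if $b-1+k>\nu$.

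Then $H^0_Z(M)$ is the submodule generated by the kernels of the maps $f^{a-b+1}:M_a\to M_{b-1}$ for $b\leq a\leq\nu$. For $j\geq1$ the module $H^j_Z(M)$ is a direct sum of modules $Q^{(a)}$ and $B_m$, and
\[\sum_{j\geq1}[H^j_Z(M)]\,q^j=q\sum_{k\geq0}(\rho_k-\rho_{k+1})[Q^{(b+k)}]+\sum_{a=1}^{b-1}(\kappa_a+q\kappa'_a)\cdot H_e(Q^{(a)}).\]
\end{theorem}

For general square matrices the classes $H_e(Q^{(a)})$ are known from \cite[Thm.~1.6]{LR20}, see (\ref{eq:LR}). For non-square matrices $\modG$ is semisimple, and \cite[Thm.~1.1]{LR20} is already a complete answer. So for all three kinds of matrices, the local cohomology of every equivariant module with support in every orbit closure is now determined, and hence so are all iterations.

The closest earlier results are the following. L\H{o}rincz and Raicu \cite{LR20} treated general matrices, with coefficients in the simple modules and the modules $Q^{(a)}$, and computed the Lyubeznik numbers. The idea of decomposing local cohomology into the modules $Q^{(a)}$ is theirs. For skew-symmetric matrices, Perlman \cite{Per20} determined the module structure of $H^j_{Z_e}(S)$, the local cohomology of its summands at the origin, and the Lyubeznik numbers. For symmetric matrices, the composition factors of $H^j_{Z_e}(S)$ are due to \cite{RW16}. Their Hodge weights were found recently by Perlman \cite{Per26}, as part of a theorem on Schubert varieties, so the third item of the Main Theorem is his when $L_c=S$. As far as we know, the module structure and the Lyubeznik numbers in the symmetric case are new. So are the formulas for coefficients other than $S$ and arbitrary support in the symmetric and skew-symmetric cases, and Theorem~\ref{thm:arbitrary} in all three cases.

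\subsection*{Strategy for proving the Main Theorem}
We filter local cohomology by the orbits. The contribution of one orbit is found by two character calculations, using witness weights as in \cite{RW16}. A parity argument also shows that multiplication by $f$ is surjective on the relevant weight spaces. This property passes to quotients and extensions, and it characterizes direct sums of the modules $Q_m$ and $B_m$.

The contributions of different orbits cancel heavily. We control the cancellation by Hodge weights, a method used by Perlman \cite{Per24,Per26}. For special modules the orbits have to be grouped in consecutive pairs. Finally, half of the extensions in $\modG$ split as extensions of $S$-modules. This reduces arbitrary modules to the modules $Q^{(a)}$.

\subsection*{Organization}
Section~\ref{sec:prelim} collects facts about Bott's Theorem, equivariant $\D$-modules and Hodge modules. Section~\ref{sec:orbit} contains the two character calculations. Simple modules are treated in Section~\ref{sec:simple}, and all other modules in Section~\ref{sec:nonsimple}.

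\section{Preliminaries}\label{sec:prelim}

Congruences are modulo $2$. We write $W=\C^n$, so that $X=\Sym^2W$ or $X=\bw^2W$, and $O_e=Z_e\setminus Z_{e+1}$.

\subsection{Gauss polynomials and Bott's Theorem}

For $a,k,l\geq0$ we have
\begin{gather}
\gb{a}{k}_t=\gb{a-1}{k}_t+t^a\gb{a}{k-1}_t=\gb{a}{k-1}_t+t^k\gb{a-1}{k}_t,\label{eq:pascal}\\
\gb{a}{l}_t\gb{a+l}{k}_t=\gb{a}{l+k}_t\gb{l}{k}_t,\qquad \gb{a}{k}_{t^{-1}}=t^{-ak}\gb{a}{k}_t.\label{eq:trinomial}
\end{gather}
We will count, by size, partitions in an $x\times y$ rectangle with parity conditions on all $x$ rows and all $y$ columns, including the empty ones. If rows and columns are even, the diagram is made of $2\times2$ blocks and the generating function is $\gb{\lfloor x/2\rfloor}{\lfloor y/2\rfloor}$. If the rows are odd, then the first column is full and can be removed. If the columns are odd, the same applies to the first row.

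Let $\mathbb G$ be the Grassmannian of $(n-e)$-dimensional subspaces of $W$, with tautological sub- and quotient bundles $\mc R$ and $\mc Q$. We use Bott's Theorem \cite[Cor.~4.1.9]{Wey} in the following form, where $\mu'$ is the conjugate of $\mu$.

\begin{theorem}\label{thm:bott}
Fix a dominant weight $\lambda\in\mathbb Z^n$. The pairs of dominant weights $(\beta,\alpha)$ for which $S_\lambda W$ occurs in $H^\bullet(\mathbb G,S_\beta\mc Q\oo S_\alpha\mc R)$ correspond bijectively to the partitions $\mu$ in the $e\times(n-e)$ rectangle, via
\[\beta_{e+1-i}=\lambda_{e+1-i+\mu_i}-\mu_i,\qquad \alpha_j=\lambda_{e+j-\mu'_j}+\mu'_j.\]
For such a pair $S_\lambda W$ occurs once, in degree $|\mu|$.
\end{theorem}

\subsection{Equivariant $\D$-modules and witness weights}

By \cite{Rai}, see also \cite[\S\S1, 2.2]{RW16}, each simple module is the multiplicity-free sum of the $S_\lambda W$ over the dominant weights $\lambda$ listed below. Conditions on $\lambda_i$ with $i\notin[1,n]$ are void.
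\[
\begin{array}{c|c|l|c}
X&&\text{conditions on }\lambda&\text{witness weight}\\ \hline
\Sym^2W&A_c&\lambda_c\geq c+1\geq\lambda_{c+2};\ \text{all }\lambda_i\equiv c+1&((c+1)^n)\\
\Sym^2W&B_c&\lambda_c>c\geq\lambda_{c+1};\ \lambda_1,\dots,\lambda_c\equiv c+1;\ \lambda_{c+1},\dots,\lambda_n\equiv c&((c+1)^c,c^{n-c})\\
\bw^2W&A_c&\lambda_c\geq c-1;\ \lambda_{c+1}\leq c;\ \text{all }\lambda_{2i-1}=\lambda_{2i}&(c^n)\\
\bw^2W&B_c&\lambda_c=c-1;\ \text{the other entries equal in consecutive pairs}&((c-1)^n)
\end{array}
\]
For general square matrices, $A^{(a)}$ is the sum of the $S_\lambda\C^n\oo S_\lambda\C^n$ with $\lambda_a\geq a\geq\lambda_{a+1}$, and its witness weight is $(a^n)$.

The \defi{witness weight} of a simple module occurs in no other simple module. Its multiplicity space, the \defi{witness space}, is an exact functor on $\modG$ whose dimension is the multiplicity of that simple module. The witness space of $A^{(a)}$ in $M$ is $M_a$. The table shows that $S_f\cdot f^{-\theta}$ contains each $A^{(a)}$ once. Since $f$ carries the witness vector $f^{-a-\theta}$ to the preceding one, this module is indeed uniserial.

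For symmetric matrices we define the \defi{sign} $\varepsilon\in\mathbb Z/2$ of $A_c$ to be $c+1$, and that of $B_c$ to be $c$. Thus $L_c$ is special exactly when $\varepsilon=0$. The module $E$ is allowed both signs. We write $L'$ for the letter other than $L$, so that $L_c$ and $L'_{c+1}$ have the same sign.

\begin{theorem}[{L\H{o}rincz--Walther \cite[\S\S2, 5]{LW}}]\label{thm:LW}
A simple module lying in no chain has no non-trivial extension with any simple module. Each chain is the set of simple objects of a block of $\modG$. This block is equivalent to the category of representations of the quiver $0\rightleftarrows1\rightleftarrows\cdots\rightleftarrows\nu$ in which all $2$-cycles are zero. An indecomposable representation is one-dimensional on an interval of vertices and zero elsewhere. Exactly one of the two arrows between consecutive vertices of the interval is non-zero, and these choices determine the representation.
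\end{theorem}

For $0\leq u<v\leq\nu+1$ we call $\ker(Q^{(u)}\twoheadrightarrow Q^{(v)})$ the \defi{segment} $[u,v)$. On it, $f:M_a\to M_{a-1}$ is bijective for $u<a<v$. We call $M\in\modG$ \defi{divisible} if, for each chain, the maps $f:M_a\to M_{a-1}$ with $1\leq a\leq\nu$ are surjective. Divisibility depends only on the equivariant $S$-module underlying $M$, and it is preserved by quotients and extensions.

\begin{lemma}\label{lem:segments}
(a) A module in the block of a chain is isomorphic, as an equivariant $S$-module, to a direct sum of segments.

(b) A module is divisible if and only if it is a direct sum of modules $Q^{(a)}$ and of simple modules lying in no chain. A divisible module is determined by its class.
\end{lemma}

\begin{proof}
(a) Let $M$ be indecomposable. By Theorem~\ref{thm:LW}, for each $a$ either the factors in positions $\leq a$ form a submodule, or those in positions $>a$ do. If the first alternative always holds then $M$ is a segment. Otherwise let $M''$ be a proper non-zero submodule formed by the positions $>a$. Let $M'$ be the sum of the isotypic components of $M$ belonging to positions $\leq a$.

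Let $c$ be the index with $A^{(a)}=A_c$, and $c=a$ for general matrices. Among the weights of the chain, those of $M'$ are singled out by $\lambda_{c+2}\leq c+1$ in the symmetric case, and by $\lambda_{c+1}\leq c$ in the other two. By Pieri's rule, multiplication by a linear form does not increase any entry of $\lambda$. So $M'$ is an $S$-submodule, and $M\simeq M''\oplus M/M''$ as equivariant $S$-modules. We conclude by induction on the length.

(b) The segment $[u,v)$ is divisible exactly when $v=\nu+1$. The segments obtained in (a) from an indecomposable $M$ are disjoint. Hence $M$ is divisible if and only if it is a single segment $[u,\nu+1)=Q^{(u)}$. The classes of the indecomposable divisible modules form a basis of the Grothendieck group.
\end{proof}

We need the following part of the Main Theorem of \cite{RW16}.

\begin{theorem}[Raicu--Weyman]\label{thm:RW}
Let $X$ be symmetric and $0\leq e\leq n$. The composition factors of $H^\bullet_{Z_e}(S)$ are special modules $L_m$ with $m\geq e$ and $m\equiv e$. The factor $L_e$ occurs once, in degree $\gamma_e$.
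\end{theorem}

\subsection{Hodge weights and slices}

For closed subsets $Z'\subseteq Z$ let $j:X\setminus Z'\to X$ be the inclusion, and put $\RG_{Z/Z'}=Rj_*j^*\RG_Z$. There are distinguished triangles
\[\RG_{Z'}(M)\to\RG_Z(M)\to\RG_{Z/Z'}(M)\to\]
and similar ones for three nested subsets. These functors and triangles lift to mixed Hodge modules \cite{Sai}, whose morphisms are strict for the weight filtration.

Each simple module $L_c$ comes from a rank one local system with monodromy in $\{\pm1\}$. It therefore underlies a pure Hodge module, say of weight $w$. Consider a complex obtained from $L_c$ by the functors above. A composition factor of weight $\omega$ in its $j$-th cohomology is said to have \defi{excess} $\omega-w-j$.

Let $X_e$ be the space of $e\times e$ matrices of the same kind as $X$.

\begin{lemma}\label{lem:slice}
Let $c\leq e$ and $O_e\neq\emptyset$. Let $\bar L_e$ be the simple module with support $Z_e$ and, in the symmetric case, with the sign of $L_c$. On $X\setminus Z_{e+1}$ we have
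\[H^i_{Z_e}(L_c)\simeq\bar L_e\oo H_i,\]
where $H_i$ is a Hodge structure and the tensor product is pure of weight $w+i$. The dimension of $H_i$ is the length of $H^i_{\{0\}}$ of the module named $L_c$ on $X_e$.
\end{lemma}

\begin{proof}
Embed $X_e$ in $X$ by $y\mapsto\operatorname{diag}(x_0,y)$, with $x_0$ non-degenerate of size $n-e$. The action map $G\times X_e\to X$ is smooth. So on equivariant objects, restriction to $X_e$ is exact, commutes with local cohomology, and shifts all weights by the same constant. It takes $L_c$ to the module of the same name.

In the symmetric case the group $\mathrm O(x_0)$ fixes $X_e$ pointwise, so it acts on this simple module by a character. On the open orbit of the support one sees that the character is $\det^\varepsilon$. The group acts on local cohomology by the same character, and it meets both components of the stabilizer of $\operatorname{diag}(x_0,0)$ when $e<n$. In the skew-symmetric case the stabilizer is connected. This identifies the local system of $H^i_{Z_e}(L_c)$ on $O_e$.

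Let $\iota:\{0\}\to X_e$ and $\pi:X_e\to\{0\}$ be the obvious maps. For a conic complex $\mc F$ the natural map $\iota^!\mc F\to\pi_!\mc F$ is an isomorphism \cite[Prop.~3.7.5]{KS}. Since $\iota^!$ does not lower weights and $\pi_!$ does not raise them, $\iota^!\mc F$ is pure when $\mc F$ is. This gives purity. The tensor decomposition follows because a polarizable variation of Hodge structure with trivial monodromy is constant.
\end{proof}

\section{Local cohomology along one orbit}\label{sec:orbit}

With the notation of Lemma~\ref{lem:slice}, put $P_{c,e}=\sum_i\dim H_i\cdot q^i$. The letter $L$ is understood from the context, and $P_{c,e}=0$ if $O_e$ is empty. For trivial local systems these polynomials describe local intersection cohomology and are known. We compute all of them with the invariant de Rham complex, as in \cite{LR21}.

\begin{proposition}\label{prop:P}
With $(a,\delta)$ as in (\ref{eq:adelta}), and for second index at most $n$, we have
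\[P_{c,c+2l}=q^{2l^2-l+2\delta l}\gb{a}{l},\qquad
P_{c,c+2l+1}=\begin{cases}q^{c+2l+1}P_{c,c+2l}&\text{if $L_c$ is special},\\0&\text{otherwise}.\end{cases}\]
If $L_c$ is special, this reads $P_{c,e}=q^{\gamma_e-\gamma_c}\gb{a}{\lfloor(e-c)/2\rfloor}_{q^{-4}}$.
\end{proposition}

\begin{proof}
For $S$ the answer is $q^{\operatorname{codim}Z_e}$, which agrees with the formulas for both of its names. So let $c\geq0$. By Lemma~\ref{lem:slice} we may assume $e=n$.

The modules $H^j_{\{0\}}(L_c)$ are sums of copies of the injective $S$-module $E$, whose socle is $\det(X)$. Hence the number of copies is the multiplicity of $\det(X)$ in $\Ext^j_S(\C,L_c)$. By the Koszul resolution, it is the dimension of the $j$-th cohomology of a complex with terms $\Hom_G(\bw^{\dim X-j}X,L_c)$. Let $F(q)=\sum_i\dim\Hom_G(\bw^iX,L_c)\,q^i$. We will see that all exponents in $F$ have the same parity. The differentials then vanish, and $P_{c,n}=q^{\dim X}F(q^{-1})$. Put $l=\lfloor(n-c)/2\rfloor$.

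Let $X$ be symmetric. By \cite[Prop.~2.3.9]{Wey}, $\bw^iX$ is the sum of the $S_\lambda W$ with
\[\lambda=(r+1+\alpha_1,\dots,r+1+\alpha_r,\alpha'_1,\dots,\alpha'_{n-r}),\qquad \alpha\subseteq r\times(n-r),\qquad i=\gamma_r+|\alpha|.\]
The inequalities in the character table amount to $r=c$ for $B_c$, and to $r\in\{c,c+1\}$ for $A_c$. The congruences give the following.
\[
\begin{array}{c|c|c|c|l}
&r&\text{rows of }\alpha&\text{columns of }\alpha&\text{contribution to }F\\ \hline
B_{2a}&c&\text{even}&\text{even}&q^{\gamma_c}\gb{a}{l}\\ \hline
A_{2a-1}&c&\text{even}&\text{even}&q^{\gamma_c}\gb{a-1}{l}\\
&c+1&\text{odd}&\text{even}&q^{\gamma_c+4a}\gb{a}{l-1}\\ \hline
B_{2a+1}&c&\text{even}&\text{odd}&q^{\gamma_c+2l}\gb{a}{l}\\ \hline
A_{2a}&c&\text{even}&\text{odd}&q^{\gamma_c+2l}\gb{a-1}{l}\\
&c+1&\text{odd}&\text{odd}&q^{\gamma_c+2l+4a}\gb{a}{l-1}
\end{array}
\]
In the last three rows we assume that $n-c$ is even. When it is odd, the first row of $\alpha$ would have the wrong parity, and there is no contribution. By (\ref{eq:pascal}), $F=q^{\gamma_c}\gb{a}{l}$ for special modules. For the others, $F=q^{\gamma_c+2l}\gb{a}{l}$ if $n-c$ is even and $F=0$ if it is odd.

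Let $X$ be skew-symmetric. Now $\bw^iX$ is the sum of the $S_\lambda W$ with
\[\lambda=(r+\alpha_1,\dots,r+\alpha_r,r,\alpha'_1,\dots,\alpha'_{n-r-1}),\qquad \alpha\subseteq r\times(n-r-1),\qquad i=\gamma_r+|\alpha|.\]
For $B_{2a+1}$ we need $r=c-1$ and $\alpha$ made of $2\times2$ blocks, so $F=q^{\gamma_{c-1}}\gb{a}{l}$. For $A_{2a}$ there are two possibilities. If $r=c-1$, then $\alpha$ is made of blocks, which contributes $q^{\gamma_{c-1}}\gb{a-1}{l}$. If $r=c$, then $\alpha$ is a full first column followed by blocks, which contributes $q^{\gamma_{c-1}+4a}\gb{a}{l-1}$. Again $F=q^{\gamma_{c-1}}\gb{a}{l}$.

In every case the formula for $P_{c,n}$ now follows from (\ref{eq:trinomial}).
\end{proof}

For $0\leq e\leq n$ put $\nabla(L_e)=\RG_{X/Z_{e+1}}(L_e)$. In the symmetric case we fix the sign, so that there is one relevant simple module for each support $Z_m$. Let $N_{e,m}$ be the generating function of its multiplicities in $H^\bullet(\nabla(L_e))$.

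\begin{proposition}\label{prop:N}
The modules $H^j(\nabla(L_e))$ are divisible. Their composition factors are among the $L_{e+2k}$ and, only if $L_e$ is special, the $L'_{e+1+2k}$. The multiplicities are
\[N_{e,e+2k}=q^{2\delta k}\gb{\lfloor(e-\delta)/2\rfloor}{k},\qquad N_{e,e+1+2k}=q^e\cdot N_{e+1,e+1+2k}\quad(L_e\text{ special}).\]
\end{proposition}

\begin{proof}
For $e=0$ we have $\nabla(L_0)=S_f\cdot f^{-\theta}$ and the statement is clear. Let $e\geq1$, let $U=X\setminus Z_{e+1}$, and let $\mc M=L_e|_U$, so that $H^j(\nabla(L_e))=H^j(U,\mc M)$. The module $\mc M$ is the direct image of a rank one connection $\mc L$ on the closed submanifold $O_e\subset U$. Filter it by the annihilators of the powers of the ideal of $O_e$. Then
\[\operatorname{gr}\mc M=\mc L\oo\det\mc N\oo\Sym\mc N,\]
where $\mc N$ is the normal bundle.

Sending a matrix to its image defines an affine map $O_e\to\mathbb G$, and $\mc N$ is the pull-back of $\Sym^2\mc Q$, respectively $\bw^2\mc Q$. The non-trivial $\mc L$ is the pull-back of $\det\mc R$. By \cite[Prop.~2.3.8]{Wey}, the direct image of $\operatorname{gr}\mc M$ on $\mathbb G$ is the multiplicity-free sum of the bundles $S_\beta\mc Q\oo S_\alpha\mc R$ subject to the following conditions.
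\begin{itemize}
\item Symmetric case: $\beta_e\geq e+1$, all $\beta_i\equiv e+1$, and all $\alpha_j\equiv\varepsilon$.
\item Skew-symmetric case: $\alpha_{2j-1}=\alpha_{2j}$, $\beta_{2i-1}=\beta_{2i}$, and $\beta_e\geq e-1$, with equality if $e$ is odd.
\end{itemize}
We apply Theorem~\ref{thm:bott} to the witness weight $\lambda$ of a simple module with support $Z_m$.

In the symmetric case, $\beta_e\geq e+1$ says that $\lambda_{e+\mu_1}>e+\mu_1$, that is, $\mu_1\leq m-e$. So $\mu$ lies in the $e\times(m-e)$ rectangle. The congruences for $\beta$ say that its $e$ rows are $\equiv m-e$. Those for $\alpha_1,\dots,\alpha_{m-e}$ say that its $m-e$ columns are $\equiv m+1+\varepsilon$. The remaining ones say that the simple module has sign $\varepsilon$ if $m<n$.

If $m-e=2k$, the rows are even, and the columns are even for $L=A$ and odd for $L=B$. The sum of the $q^{|\mu|}$ is then the stated $N_{e,e+2k}$. If $m-e$ is odd, the first column has length $e$, which forces $\varepsilon=0$. Removing it leaves a partition in the $e\times(m-e-1)$ rectangle, with even rows and with columns $\equiv e$. A column $\equiv e$ cannot have length $e+1$, so these are exactly the partitions counted by $N_{e+1,m}$.

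In the skew-symmetric case write $m=e+2k$. The condition on $\alpha$ says that the rows of $\mu$ are even. If $e$ is even, the conditions on $\beta$ say that the rows are equal in pairs and that $\mu_1\leq 2k$. If $e$ is odd, they say that $\mu_1=2k$ and that the other rows are equal in pairs. We obtain the stated $N_{e,e+2k}$ again.

In all cases $|\mu|\equiv e(m-e)$. So no cancellation occurs on witness spaces in passing from $\operatorname{gr}\mc M$ to $\mc M$, and the multiplicities are proved.

It remains to prove divisibility. The function $f$ vanishes to order $e$ along $O_e$, and its leading form is non-zero on each fibre of $\mc N$. It acts on $\operatorname{gr}\mc M$ by contraction with this form, which is surjective. Hence there is an exact sequence
\[0\to\mc K\to\mc M\overset{f}{\to}\mc M\to0,\]
and $\operatorname{gr}\mc K$ corresponds to a sum of some of the bundles above. The witness weight of $A_m$ therefore occurs in $H^j(U,\mc K)$ only for $j\equiv e(m-e)$. The witness weight of $A_{m-2}$ occurs in $H^j(U,\mc M)$ only for $j$ of this same parity. So the connecting maps between these weight spaces vanish, and $f$ maps the witness space of $A_m$ onto that of $A_{m-2}$.
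\end{proof}

\begin{corollary}\label{cor:K}
Let $K_e=\RG_{Z_e/Z_{e+1}}(L_c)$ with $e\geq\max(c,0)$. The modules $H^j(K_e)$ are divisible. Their composition factors are among those of $H^\bullet(\nabla(\bar L_e))$, and the one with support $Z_m$ has multiplicity $P_{c,e}\cdot N_{e,m}$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:slice} there is a spectral sequence
\begin{equation}\label{eq:ssK}
E_2^{j,i}=H^j(\nabla(\bar L_e))\oo H_i\Longrightarrow H^{i+j}(K_e).
\end{equation}
Each of $P_{c,e}$ and $N_{e,m}$ has exponents of a single parity. So (\ref{eq:ssK}) degenerates on every witness space, and therefore it degenerates.
\end{proof}

\section{Simple modules}\label{sec:simple}

\begin{theorem}\label{thm:simple}
Let $1\leq e\leq n$ and $c<e$. The modules $H^j_{Z_e}(L_c)$ are divisible, and $H_e(L_c)$ is given by (\ref{eq:main1}) or (\ref{eq:main2}). Every composition factor with support $Z_m$ has excess $\lfloor(m-e)/2\rfloor$.
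\end{theorem}

\begin{proof}
For $e=c+2l$ with $l\geq 0$ put $C_e=\RG_{Z_e/Z_{e+2}}(L_c)$. For $0\leq l\leq r$ and $k=r-l$ define
\[T_{l,r}=q^{2l^2-l+2\delta r}\gb{a}{r}\gb{l}{k},\qquad h_{l,r}=q^{2l^2-l+2\delta r}\gb{a}{r}\gb{l-1}{k},\]
and put $h_{r+1,r}=0$. By (\ref{eq:pascal}),
\begin{equation}\label{eq:Th}
T_{l,r}=h_{l,r}+q^{-1}h_{l+1,r},\qquad h_{0,r}=0\ \text{ for }r\geq1.
\end{equation}
We use three claims, whose proofs are given afterwards.

\smallskip
\underline{Claim 1:} If $L_c$ is special and $c\geq0$, then $L_c$ is an iterated extension, in the derived category, of shifts of complexes $\RG_{Z_d}(S)$ with $d\geq c$ and $d\equiv c$. For $d>c$, the number of pieces with index $d$ is $P_{c,d}(1)-P_{c,d-1}(1)$.

\smallskip
\underline{Claim 2:} The composition factors of $H^\bullet(C_{c+2l})$ are the $L_{c+2r}$ with $r\geq l$, with multiplicities $T_{l,r}$. If $L=A$, the modules $H^j(C_{c+2l})$ are divisible.

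\smallskip
\underline{Claim 3:} Every composition factor $L_{e+2k}$ of $H^\bullet(C_e)$, or of $H^\bullet(\nabla(L_e))$, has excess $k$.

\smallskip
\emph{The case $e=c+2l$.} The complex $\RG_{Z_e}(L_c)$ is built from $C_e,C_{e+2},\dots$. So its composition factors have the form $L_{e+2k}$, and they have excess at most $k$. Such a factor of $H^j_{Z_e}(L_c)$ is not a factor of $L_c$, so it comes from $H^{j-1}(\RG_{X/Z_e}(L_c))$. This complex is built from $C_c,\dots,C_{e-2}$, in which $L_{e+2k}$ has excess at least $k+1$. Hence the excess in $H^j_{Z_e}(L_c)$ is exactly $k$.

It follows that the maps $H^j_{Z_{e+2}}(L_c)\to H^j_{Z_e}(L_c)$ vanish, since a common composition factor has different weights on the two sides. They also vanish for $e=c$, where there is no common factor. We get exact sequences
\[0\to H^j_{Z_e}(L_c)\to H^j(C_e)\to H^{j+1}_{Z_{e+2}}(L_c)\to0\qquad(e=c,c+2,\dots).\]
By Claim~2, (\ref{eq:Th}) and induction on $l$, the multiplicity of $L_{c+2r}$ in $H_{c+2l}(L_c)$ is $h_{l,r}$. This is (\ref{eq:main1}). If $L=A$, the same sequences show that local cohomology is a quotient of a divisible module. If $L=B$, divisibility is automatic, as the only factor that can lie in a chain is $E$.

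\smallskip
\emph{The case $e=c+2l-1$, $L_c$ not special.} Here $K_e=0$ by Proposition~\ref{prop:P}. So $\RG_{Z_e}(L_c)=\RG_{Z_{e+1}}(L_c)$ and the previous case applies.

\smallskip
\emph{The case $e=c+2l-1$, $L_c$ special.} If $c=-1$, then (\ref{eq:main2}) is a tautology and the other assertions are those already proved for $B_0$. Let $c\geq0$, and consider the triangle
\begin{equation}\label{eq:tri}
\RG_{Z_{e+1}}(L_c)\to\RG_{Z_e}(L_c)\to K_e\to.
\end{equation}
The first term has no factor $L'_m$ with $m\equiv e$. So the witness spaces of these modules are the same for $\RG_{Z_e}(L_c)$ and for $K_e$. Their multiplicities are $P_{c,e}N_{e,m}$, and their excess is $(m-e)/2$ by (\ref{eq:ssK}) and Claim~3. Comparing (\ref{eq:main1}) for $S$ with Proposition~\ref{prop:N} gives $H_e(S)=q^{\gamma_e}\sum_{m\equiv e}N_{e,m}[L'_m]$. By Proposition~\ref{prop:P}, these factors therefore contribute the second summand of (\ref{eq:main2}).

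Now let $m=e+1+2k\leq n$. We show that the connecting map of (\ref{eq:tri}) is injective on the witness space of $L_m$. Put $C=\RG_{Z_e/Z_{e+2}}(L_c)$ and $N=N_{e,m}(1)=N_{e+1,m}(1)$. By Claim~1, $C$ is built from shifts of two complexes. The first is $\RG_{Z_e/Z_{e+2}}(S)$, which has no factor $L_m$ by Theorem~\ref{thm:RW}. The second is $\nabla(L_{e+1})$, and it occurs $P_{c,e+1}(1)-P_{c,e}(1)$ times. So the total multiplicity of $L_m$ in $H^\bullet(C)$ is at most
\[(P_{c,e+1}(1)-P_{c,e}(1))\cdot N.\]
On the other hand, consider the triangle $K_{e+1}\to C\to K_e\to$, and let $\varrho$ be the total rank of its connecting maps on the witness space of $L_m$. By Corollary~\ref{cor:K}, the same multiplicity equals
\[(P_{c,e+1}(1)+P_{c,e}(1))\cdot N-2\varrho.\]
Thus $\varrho\geq P_{c,e}(1)\cdot N$, which means that these connecting maps are injective. They factor through the connecting maps of (\ref{eq:tri}), which are then injective as well.

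So the witness space of $L_m$ in $H^j_{Z_e}(L_c)$ is a quotient of the one in $H^j_{Z_{e+1}}(L_c)$. In particular $L_m$ has excess $k$, and its multiplicity is $h_{l,l+k}-qP_{c,e}N_{e,m}$. Since $e=2a+2l-2+\delta$, Propositions~\ref{prop:P} and~\ref{prop:N} and (\ref{eq:trinomial}) give
\[qP_{c,e}N_{e,m}=q^{2e+1}P_{c,e-1}N_{e+1,m}=q^{2l^2-l+2\delta(l+k)}\cdot q^{4a}\gb{a}{l+k-1}\gb{l-1}{k}.\]
By (\ref{eq:pascal}), the difference is the coefficient of $[L_m]$ in $\Phi_{a-1}$. This proves (\ref{eq:main2}). For each chain, the witness spaces of $H^j_{Z_e}(L_c)$ are either those of $H^j(K_e)$ or quotients of those of $H^j_{Z_{e+1}}(L_c)$. Hence $H^j_{Z_e}(L_c)$ is divisible.

\smallskip
\underline{Proof of Claim 1:} The module $L_c$ corresponds to the intersection complex $IC$ of $Z_c$. We use the monotonicity of its stalks (compare \cite{BM}), in the following form. Let $\pi$ be the resolution of $Z_c$ by the bundle $\Sym^2\mc R$ over the Grassmannian of $(n-c)$-planes. The fibre over $x$ is the Grassmannian of planes containing the image of $x$, and restriction of cohomology to it is surjective. So $R^i\pi_*\C$ is a quotient of a constant sheaf. By the decomposition theorem, each cohomology sheaf $\mc F$ of $IC$ is also a quotient of a constant sheaf on $Z_c$, say with stalk $V$.

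The kernel of $V\to\mc F_x$ is a subspace $V_d$ depending only on the orbit $O_d$ of $x$. We have $V_{d+1}\subseteq V_d$, because a section vanishing at a point vanishes near it. Put $V_{c-1}=V$. The images in $\mc F$ of the constant sheaves with stalks $V_d$ filter $\mc F$, and the quotients are the constant sheaves on $Z_d$ with stalks $V_{d-1}/V_d$.

Thus $IC$ is an iterated extension of shifts of the sheaves $\C_{Z_d}$. The number of pieces with index $d$ is the jump in the total dimension of the stalks from $O_{d-1}$ to $O_d$. Since $IC$ is self-dual, this jump is $P_{c,d}(1)-P_{c,d-1}(1)$, and it vanishes for $d\not\equiv c$ by Proposition~\ref{prop:P}. Now apply Verdier duality, which takes $\C_{Z_d}$ to the complex corresponding to a shift of $\RG_{Z_d}(S)$.

\smallskip
\underline{Proof of Claim 2:} Let $e=c+2l$ and $m=e+2k$. If $e=-1$ then $C_e=S_f$ and the claim is clear. If $L_c$ is not special then $C_e=K_e$. By Corollary~\ref{cor:K} the multiplicity of $L_m$ is $P_{c,e}\cdot q^{2\delta k}\gb{a+l}{k}$, which is $T_{l,l+k}$ by (\ref{eq:trinomial}).

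Let $L_c$ be special and $e\geq0$. Then $C_e$ is built from shifts of $\RG_{Z_e/Z_{e+2}}(S)$. This follows from Claim~1, and is obvious for $c=-1$. By Theorem~\ref{thm:RW}, the composition factors are modules $L_m$ with $m\equiv e$. In the triangle $K_{e+1}\to C_e\to K_e\to$, the multiplicities of $L_m$ in the two outer terms add up to
\[P_{c,e}\left(N_{e,m}+q^{2e+2}N_{e+2,m}\right)=P_{c,e}\,q^{2\delta k}\left(\gb{a+l-1}{k}+q^{4(a+l)}\gb{a+l}{k-1}\right)=T_{l,l+k}.\]
All exponents here have the same parity, so the connecting maps vanish on the witness space of $L_m$. This gives the multiplicities. Divisibility for $L=A$ follows from Corollary~\ref{cor:K}.

\smallskip
\underline{Proof of Claim 3:} For $e\equiv c$ put $V_e=\RG_{X/Z_{e+2}}(L_e)$, so that $V_c=C_c$. We first note that there is a spectral sequence of mixed Hodge modules
\begin{equation}\label{eq:ssC}
E_2^{j,i}=H^j(V_e)\oo H_i\Longrightarrow H^{i+j}(C_e)\qquad(e>c),
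\end{equation}
with $H_i$ as in Lemma~\ref{lem:slice}. If $L_c$ is not special, then $V_e=\nabla(L_e)$ and $C_e=K_e$, and this is (\ref{eq:ssK}). If $L_c$ is special, then by Claim~1 and Theorem~\ref{thm:RW} the only composition factor of $H^i_{Z_e}(L_c)$ on $X\setminus Z_{e+2}$ is $L_e$. On this open set $H^i_{Z_e}(L_c)$ is therefore the intermediate extension of its restriction to $X\setminus Z_{e+1}$. So it equals $L_e\oo H_i$, which gives (\ref{eq:ssC}).

By (\ref{eq:ssC}), if $L_{e+2k}$ always has excess $k$ in $V_e$, then the same is true in $C_e$. We prove by induction on $r$, for all $c$ at once, that $L_{c+2r}$ has excess $r$ in $V_c$. This is clear for $r=0$. Let $r\geq1$ and $m=c+2r$. By induction, $L_m$ has excess $r-l$ in $C_{c+2l}$ for $l\geq1$. Every factor $L_m$ of $H^j(V_c)$ maps to one in $H^{j+1}_{Z_{c+2}}(L_c)$, and so it occurs with the same weight in some $H^{j+1}(C_{c+2l})$ with $l\geq 1$. Hence its excess is at most $r$.

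For a complex $K$, let $\chi(K)$ be the sum of $(-1)^jx^{\omega-w}$ over the factors $L_m$ of $H^\bullet(K)$, where $j$ is the degree and $\omega$ is the weight. This is additive in triangles, and $\chi(L_c)=0$. Therefore
\[\chi(V_c)=-\sum_{l=1}^r\chi(C_{c+2l})=-\sum_{l=1}^rx^{r-l}\,T_{l,r}(-x)=x^r\,T_{0,r}(-x),\]
where the last equality holds because $\sum_{l=0}^rx^{r-l}T_{l,r}(-x)$ telescopes to $0$ by (\ref{eq:Th}). All exponents of $T_{0,r}$ are even. So the equality says that
\[\sum x^{\omega-w}=\sum x^{j+r},\]
with both sums over the factors $L_m$ of $H^\bullet(V_c)$. Since $\omega-w\leq j+r$ for each factor, differentiating at $x=1$ shows that equality holds for each factor.

Finally, the proof of Claim~2 with $c=e$ shows that $H^j(V_e)\to H^j(\nabla(L_e))$ is surjective on the witness space of $L_{e+2k}$. This gives the assertion for $\nabla(L_e)$.
\end{proof}

\section{Non-simple modules}\label{sec:nonsimple}

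Fix a chain and $Z=Z_e$ with $1\leq e\leq n$, and let $b\geq1$ be as in Theorem~\ref{thm:arbitrary}. Since $f$ vanishes on $Z$ and acts invertibly on $Q^{(0)}$, we have $H^\bullet_Z(Q^{(0)})=0$. For $a\geq b$ the only local cohomology of $Q^{(a)}$ is $H^0_Z(Q^{(a)})=Q^{(a)}$. For $a<b$ we have $H^0_Z(Q^{(a)})=0$, because the socle is not supported in $Z$.

\begin{theorem}\label{thm:Q}
Let $X$ be a space of symmetric, skew-symmetric or general square matrices, and let $u<b$. The modules $H^j_Z(Q^{(u)})$ are divisible, and the maps $H^j_Z(Q^{(u)})\to H^j_Z(Q^{(u+1)})$ are zero. In the symmetric and skew-symmetric cases, $H_e(Q_c)$ is given by (\ref{eq:main1}) or (\ref{eq:main2}).
\end{theorem}

We first deduce the results of the Introduction.

\begin{proof}[Proof of Theorem~\ref{thm:arbitrary}]
Local cohomology, witness spaces and divisibility depend only on the underlying equivariant $S$-module. A submodule is generated by its witness spaces. By Lemma~\ref{lem:segments} it therefore suffices to check, when $M$ is a segment $[u,v)$, the witness spaces of $H^0_Z(M)$, the divisibility of the higher local cohomology, and the formula.

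If $u\geq b$, then $M$ is supported in $Z$. Also $M_a=0$ for $a<b$, so all the numbers in the formula vanish, and the statement holds.

Let $u<b$. Then $H^0_Z(M)=0$, and the maps $f^{a-b+1}:M_a\to M_{b-1}$ are injective. The surjection $Q^{(u)}\to Q^{(v)}$ factors through $Q^{(u+1)}$, so Theorem~\ref{thm:Q} gives exact sequences
\[0\to H^{j-1}_Z(Q^{(v)})\to H^j_Z(M)\to H^j_Z(Q^{(u)})\to0.\]
Hence $H^j_Z(M)$ is divisible, and $H_e(M)=H_e(Q^{(u)})+qH_e(Q^{(v)})$. For $0<a<b$, the number $\kappa_a$ is $1$ if $a=u$ and $0$ otherwise, and $\kappa'_a$ is $1$ if $a=v$ and $0$ otherwise. The number $\rho_k-\rho_{k+1}$ is $1$ if $b+k=v$ and $0$ otherwise. This is the asserted formula.
\end{proof}

The Main Theorem now follows from Theorems~\ref{thm:LW}, \ref{thm:simple}, \ref{thm:Q} and~\ref{thm:arbitrary}, together with Lemma~\ref{lem:segments}(b).

\begin{proof}[Proof of Theorem~\ref{thm:lyub}]
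Apply (\ref{eq:main1}) to $B_0$ if $e=2l$ and to $A_{-1}$ if $e=2l-1$. In the second case, rewrite the result in terms of the $[Q_m]$, using $\gb{l-1}{k}-\gb{l-1}{k-1}=q^{4k}\gb{l-2}{k}$. This gives the decompositions.

Let $m=e+2k$ and $r=\lfloor(n-m)/2\rfloor$, and note that $n-m\equiv p$. The Main Theorem for the support $Z_n=\{0\}$ gives
\begin{align*}
H_n(B_m)&=[E]\cdot q^{\eta+2r^2+r}\gb{l+k}{r}&&\text{if }e=2l,\\
H_n(Q_m)&=[E]\cdot q^{\eta+2r^2+3r}\gb{l+k-1}{r}&&\text{if }e=2l-1.
\end{align*}
These formulas hold trivially for $m=n$. Summing over the indecomposable summands of $H^{\gamma_n-j}_{Z_e}(S)$ gives the Lyubeznik numbers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Q}]
For general matrices we have $b=e$. With $l=e-u$, the result \cite[Thm.~1.6]{LR20} states that $H^j_Z(Q^{(u)})$ is a direct sum of modules $Q^{(a)}$, and that
\begin{equation}\label{eq:LR}
H_e(Q^{(u)})=\sum_{k\geq0}[Q^{(e+k)}]\cdot q^{l^2+2l+2k}\gb{u-1}{l+k}_{q^2}\gb{l-1}{k}_{q^2}.
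\end{equation}
The exponents are $\equiv e-u$, and the same is true for $u=e$. So the maps vanish by parity.

Now let $X$ be symmetric or skew-symmetric. The module $Q^{(0)}$ is the complex $C_c$ of Section~\ref{sec:simple} attached to $L_c=A^{(0)}$. By Claim~3 it is a mixed Hodge module in which $A^{(a)}$ has weight $w+a$. Each $Q^{(a)}$ is then a quotient of it by a step of the weight filtration.

We claim that for $u\leq b$, every factor of $H^j_Z(Q^{(u)})$ with support $Z_m$ has weight
\[w+u+j+\lfloor(m-e)/2\rfloor.\]
For $u=b$ this is the description of the weights of $Q^{(b)}$ just given. For $u<b$, the module $Q^{(u)}$ is an iterated extension of $A^{(u)},\dots,A^{(b-1)}$ and $Q^{(b)}$. So by Theorem~\ref{thm:simple} the weight is at least the stated value. On the other hand, $H^j_Z(Q^{(u)})\simeq H^{j+1}_Z(M)$, where $M$ is the kernel of $Q^{(0)}\to Q^{(u)}$. The factors of $M$ are $A^{(0)},\dots,A^{(u-1)}$, so by Theorem~\ref{thm:simple} the weight is at most the stated value.

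Consequently the maps $H^j_Z(Q^{(u)})\to H^j_Z(Q^{(u+1)})$ vanish. Thus $H^j_Z(Q^{(u)})$ is a quotient of $H^j_Z(A^{(u)})$, and so it is divisible. Moreover
\begin{equation}\label{eq:rec}
H_e(A_c)=H_e(Q_c)+q\cdot H_e(Q_{c+2})\qquad(c<e).
\end{equation}
This recursion determines $H_e(Q_c)$ by descending induction on $c$, so it remains to check that the stated formulas satisfy it.

Let $e'=c+2l\in\{e,e+1\}$, which does not depend on $c$. Write $\Phi_s^l$ and $\Psi^l_s$ for the sums in the Main Theorem with subscript $s$, and note that $\Psi^0_s=[Q_{e'}]$. For $s\geq0$ and $l\geq1$, the coefficient of $[Q_{e'+2k}]$ in $\Phi^l_s$ is $q^{2l^2-l}$ times
\begin{multline*}
\gb{s}{l+k}\gb{l-1}{k}-\gb{s}{l+k-1}\gb{l-1}{k-1}\\
=q^{4(l+k)}\gb{s-1}{l+k}\gb{l-1}{k}+q^{4k}\gb{s}{l+k-1}\gb{l-2}{k},
\end{multline*}
where we used (\ref{eq:pascal}) twice. This says that $\Phi^l_s=\Psi^l_s+q\Psi^{l-1}_{s+1}$. Taking $s=a$ shows that (\ref{eq:main1}) satisfies (\ref{eq:rec}).

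For (\ref{eq:main2}) with $c=2a-1\geq1$ we take $s=a-1$. The terms involving $H_e(S)$ match because $\gamma_{c+2}-\gamma_c-1=4a$, so that (\ref{eq:pascal}) gives
\[q^{-\gamma_c}\gb{a}{l-1}_{q^{-4}}=q^{-\gamma_c}\gb{a-1}{l-1}_{q^{-4}}+q\cdot q^{-\gamma_{c+2}}\gb{a}{l-2}_{q^{-4}}.\]
For $c=-1$, both sides of the formula for $H_e(Q_c)$ in (\ref{eq:main2}) are zero.
\end{proof}

\end{document}
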